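# A short proof of the Fassarella–Loray theorem on logarithmic connections over an elliptic curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fassarella and Loray proved that the eigenlines of the residues identify the main chart of the moduli space of rank two connections on a twice-punctured elliptic curve with the complement of an incidence divisor in $(\mathbb P^1)^4$. They also computed the symplectic form in these coordinates. We prove both statements in about a page, for any number of poles. The proof uses Riemann–Roch and one residue computation, and never writes down a global connection.

## 1. The theorem

Let $C$ be a complex elliptic curve, $D=t_1+\dots+t_n$ a reduced divisor with $n\ge1$, and $L$ a line bundle of degree one. Let $E$ be the nonsplit extension
$$0\to\mathcal O_C\to E\to L\to0 .$$
Fix a logarithmic connection $\delta$ on $L=\det E$ with poles in $D$. Fix numbers $\nu_k^\pm$ with $\nu_k^++\nu_k^-=\operatorname{Res}_{t_k}\delta$, and put $\nu_k=\nu_k^+-\nu_k^-$.

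A *parabolic connection* on $E$ is a connection $\nabla:E\to E\otimes\Omega^1_C(D)$ with trace $\delta$, together with lines $p_k\subset E_{t_k}$ on which the residues $R_k=\operatorname{Res}_{t_k}\nabla$ act by $\nu_k^+$. Their isomorphism classes form the open subset
$$M=\mathrm{Con}^\nu_<(C,D)$$
of the moduli space of all rank two parabolic connections with this trace and these exponents. The moduli space carries a symplectic form $\omega$, whose definition is recalled in Section 2.

Choose any basis of each fibre $E_{t_k}$, and give the line spanned by $(1,z)^T$ the coordinate $z\in\mathbb P^1$. If $\nu_k\ne0$, let $z_k$ and $\zeta_k$ be the eigenlines of $R_k$ for $\nu_k^+$ and $\nu_k^-$. Put $S=(\mathbb P^1\times\mathbb P^1)\setminus\text{diagonal}$.

**Theorem.** *If $\nu_1\cdots\nu_n\neq0$, then*
$$\mathrm{Par}:M\to S^n,\qquad \nabla\mapsto(z_k,\zeta_k)_{k=1}^n,$$
*is an isomorphism of algebraic varieties, and*
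$$\omega=-\frac12\sum_{k=1}^n\nu_k\,\frac{dz_k\wedge d\zeta_k}{(z_k-\zeta_k)^2}.$$

For $n=2$ this is the main result of Fassarella and Loray [FL, Theorem 2]. In their notation, $X_<=\mathbb P(E_{t_1})\times\mathbb P(E_{t_2})$ and $S^2=(X_<\times X_<)\setminus I$.

### Previous proofs

- **Fassarella and Loray [FL]** pass to the trivial bundle by three elementary transformations. They solve 13 linear equations in 15 unknowns to obtain a universal family of Fuchsian systems, and read off its eigenlines. To find $\omega$, they identify explicit Higgs fields with cotangent vectors by Serre duality. They then use that a second fibration is Lagrangian, and that translation by a Lagrangian section is a symplectic map to the space of Higgs fields.

- **Fassarella, Loray and Muniz [FLM]** extend the result to $n$ poles with generic exponents. They establish the isomorphism before introducing Fuchsian systems (as I recall their argument, through the residues and the simplicity of $E$). They then describe $M$ by Fuchsian systems and compute the symplectic form.

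- **Chernyakov, Levin, Olshanetsky and Zotov [CLOZ, Proposition 2.1]** had earlier identified the phase space of the elliptic Schlesinger system, in any rank, with a product of coadjoint orbits. This is the gauge-theoretic counterpart of the theorem. They use infinite-dimensional symplectic reduction and solve the moment equation with theta functions.

### What is new

The contribution is the proof, and chiefly Step 3, which evaluates $\omega$ directly from its definition. At each pole, every first-order motion of the line $p_k$ is undone by a multiple of one constant nilpotent matrix. Since both tangent vectors use the same matrix, the only term containing the connection matrix has zero trace. No explicit family, elementary transformation, Lagrangian fibration, comparison with Higgs bundles or symplectic reduction is then needed.

Steps 1 and 2 use standard ideas and are proved in full. The simplicity of $E$ and the obstruction argument go back to Atiyah [A1, A2]; see [BDP] for prescribed residues. I claim no novelty for using residues as parameters. No lemma of [FL] or [FLM] is used.

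## 2. The moduli space and its form

We need only the following two facts from Inaba's construction of $(M,\omega)$ [I, Theorem 2.1 and §7], summarized in [K, §2]. They are not special to elliptic curves.

**(a) The moduli space.** $M$ is smooth, its points are the isomorphism classes described above, and an algebraic family of parabolic connections on $E$ induces a morphism from its base to $M$.

Inaba lets the trace vary. The fibres of the trace map are isomorphic to one another by twisting with flat line bundles, so generic smoothness shows that they are all smooth. For the generic exponents of [FL], no stability condition is needed. For other exponents we use small weights. Every parabolic connection on $E$ is then stable, because $E$ is stable (Step 1).

**(b) The form.** Let $U_0=C\setminus D$, and let $U_1,\dots,U_n$ be disjoint discs around the poles. By GAGA we may compute with this analytic cover.

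A tangent vector $\xi$ is a deformation $(E_\varepsilon,\nabla_\varepsilon,p_{k,\varepsilon})$ over $\mathbb C[\varepsilon]/(\varepsilon^2)$. Choose isomorphisms $\varphi_i:E_\varepsilon|_{U_i}\to E[\varepsilon]|_{U_i}$, equal to the identity modulo $\varepsilon$, such that $\varphi_k$ sends $p_{k,\varepsilon}$ to the constant line $p_k$ for $k\geq1$. Write
$$\varphi_0\varphi_k^{-1}=1+\varepsilon u_k,\qquad \varphi_i\nabla_\varepsilon\varphi_i^{-1}=\nabla+\varepsilon v_i .$$
With primes denoting the data of a second tangent vector,
$$\omega(\xi,\xi')=\frac12\sum_{k=1}^n\operatorname{Res}_{t_k}\operatorname{tr}\big(v_0u_k'-u_kv_k'\big).\tag{1}$$

This is Inaba's Čech pairing [K, §2.3], written for a cover with no triple overlaps. The overall constant is a convention. Section 4 checks that $\frac12$ is the convention of [FL].

## 3. Proof of the theorem

Let $\mathfrak g$ be the bundle of traceless endomorphisms of $E$.

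### Step 1. The endomorphisms of $E$ are scalars, and $H^0(\mathfrak g\otimes\Omega_C^1)=H^1(\mathfrak g\otimes\Omega_C^1)=0$

The bundle $E$ has no invertible subsheaf of positive degree. Such a subsheaf could not lie in $\mathcal O_C$, so it would map nontrivially to $L$. By degree this map would be an isomorphism, and the extension would split.

Let $f$ be an endomorphism of $E$, and let $c$ be an eigenvalue of $f$ at some point. The function $\det(f-c)$ is constant, hence zero. If $f\neq c$, the kernel and image of $f-c$ are invertible subsheaves of $E$ whose degrees add up to $1$, which is impossible. So $f$ is scalar, and $H^0(\mathfrak g)=0$.

Since $\deg\mathfrak g=0$ and $C$ has genus one, Riemann–Roch gives $H^1(\mathfrak g)=0$. Finally, $\Omega^1_C\simeq\mathcal O_C$.

### Step 2. Par is an isomorphism

Prescribe any $R_k\in\operatorname{End}(E_{t_k})$ with $\operatorname{tr}R_k=\operatorname{Res}_{t_k}\delta$. Connections with trace $\delta$ and these residues exist locally. In a local frame, take $d+R_k\,dx/x$ near $t_k=\{x=0\}$ and $d$ elsewhere, and correct the trace by a holomorphic scalar 1-form.

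Two such connections differ by a section of $\mathfrak g\otimes\Omega^1_C$. The vanishing of $H^1$ lets us correct the local connections so that they glue, and the vanishing of $H^0$ makes the result unique. Thus $\nabla\mapsto(R_k)$ is an isomorphism of finite-dimensional affine spaces, from logarithmic connections with trace $\delta$ to tuples of matrices with the prescribed traces.

For $s=(z_k,\zeta_k)_k\in S^n$, let $R_k(s)$ act by $\nu_k^+$ on the line $z_k$ and by $\nu_k^-$ on the line $\zeta_k$. These matrices are regular functions of $s$. The corresponding connections $\nabla_s$ therefore form an algebraic family on $E$, which gives a morphism $S^n\to M$.

This morphism is surjective because a connection is determined by its residues. It is injective because the automorphisms of $E$ are scalars. A bijective morphism of smooth complex varieties is an isomorphism, by Zariski's main theorem. Its inverse is Par.

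### Step 3. The form

It suffices to work on the dense open set where all $z_k,\zeta_k$ are finite. Extend the basis of $E_{t_k}$ to a frame on $U_k$, and write $\nabla=d+A_k$ there. Put
$$N=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad R_k=\begin{pmatrix}\alpha_k&\beta_k\\ *&*\end{pmatrix},\qquad\text{so that}\quad\beta_k=\operatorname{tr}(R_kN).$$

By Step 2, a tangent vector keeps $E$ fixed, moves $\nabla$ to $\nabla+\varepsilon B$, and moves $z_k$ to $z_k+\varepsilon\dot z_k$. The matrix $\varphi_k=1-\varepsilon\dot z_kN$ sends $(1,z_k+\varepsilon\dot z_k)^T$ back to $(1,z_k)^T$. With $\varphi_0=1$, we get
$$u_k=\dot z_kN,\qquad v_0=B,\qquad v_k=B+\dot z_k[A_k,N].$$
Since $\operatorname{tr}(N[A_k,N])=0$,
$$\operatorname{tr}(v_0u_k'-u_kv_k')=\dot z_k'\operatorname{tr}(BN)-\dot z_k\operatorname{tr}(B'N).$$
The residue of $B$ at $t_k$ is the variation $\dot R_k$ of $R_k$. So the right-hand side has residue $\dot\beta_k\dot z_k'-\dot\beta_k'\dot z_k$, and (1) becomes
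$$\omega=\frac12\sum_k d\beta_k\wedge dz_k.\tag{2}$$

The first rows of the two eigenvector equations for $R_k$ are
$$\alpha_k+\beta_kz_k=\nu_k^+,\qquad \alpha_k+\beta_k\zeta_k=\nu_k^- .$$
Subtracting gives $\beta_k=\nu_k/(z_k-\zeta_k)$. Substituting in (2) gives
$$\omega=-\frac12\sum_k\nu_k\,\frac{dz_k\wedge d\zeta_k}{(z_k-\zeta_k)^2}.\qquad\blacksquare$$

## 4. Two remarks

**The normalization.** This remark only compares conventions. Fassarella and Loray fix the scale of $\omega$ by $\omega(\Theta_1^0,\cdot)=dz_1$, where $\Theta_1^0$ is the Higgs field in their Table 1, viewed as a tangent vector with $\dot z_1=\dot z_2=0$.

Their poles are $t_1=(t,r)$ and $t_2=(t,-r)$ on $y^2=x(x-1)(x-\lambda)$, and their birational trivialization of $E$ is regular at both. The upper right entry of $\Theta^0_1$ has the form
$$\Big(\frac{P(x)}{y}+\frac{Q(x)}{r}\Big)\frac{dx}{(x-t)\,y},\qquad P(t)=Q(t)=t(t-1)(t-\lambda)=r^2 .$$
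Its residues are $2$ at $t_1$ and $0$ at $t_2$. So (2) also gives $\omega(\Theta_1^0,\cdot)=dz_1$, and the two conventions agree, including the sign. If the factor $\frac12$ is omitted from (1), the constant in the theorem becomes $-1$.

**Vanishing exponents.** The hypothesis $\nu_k\ne0$ served only to describe the pair $(R_k,p_k)$ by two lines. For arbitrary exponents, let $Y_k$ be the variety of pairs $(R,p)$ with $\operatorname{tr}R=\nu_k^++\nu_k^-$ and $R|_p=\nu_k^+$. Where $p$ is spanned by $(1,z)^T$, these are the matrices
$$R=\begin{pmatrix}\nu_k^+-\beta z&\beta\\ \nu_kz-\beta z^2&\nu_k^-+\beta z\end{pmatrix},\qquad (z,\beta)\in\mathbb C^2 .$$
Exchanging the two basis vectors gives a second chart, with coordinates $(1/z,\ \nu_kz-\beta z^2)$. So $Y_k$ is a twisted cotangent bundle of $\mathbb P^1$, and it is $T^*\mathbb P^1$ when $\nu_k=0$.

Step 2 applies with $\prod_kY_k$ in place of $S^n$, and the derivation of (2) is unchanged. Hence $M\simeq\prod_kY_k$, with symplectic form (2), for all exponents. This also recovers the description in [FL] of $M$ as an affine bundle over $X_<$.
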